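\documentclass{amsart}

\usepackage[a4paper, top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Spd}{\mathrm{Spd}}
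\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Constant terms and the absolute Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Ansch\"utz's theorem that vector bundles on the absolute Fargues--Fontaine curve are the same as isocrystals. By taking coefficients of Laurent series we show that, once its Frobenius is forgotten, such a bundle is a direct summand of a trivial one. The argument needs neither the classification of vector bundles on the curve nor $v$-descent, and it works over every perfect ring. The statements for classifying stacks and for $G$-bundles follow.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Fix a non-archimedean local field $E$, of either characteristic, with uniformizer $\pi$ and residue field $\F_q$, where $q$ is a power of the prime $p$. To a perfectoid space $S$ over $\F_q$ one attaches the Fargues--Fontaine curve $X_S=Y_S/\varphi^\Z$, cf.\ \cite[Definition II.1.15]{FS}, and the category $\Bun_\FF(S)$ of vector bundles on it. A perfect $\F_q$-algebra $R$ defines the $v$-sheaf
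\[
  \Spd(R)\colon S\mapsto \Hom_{\F_q}(R,\calO_S^+(S)),
\]
cf.\ \cite[Section 18.3]{SW}. We study the category $\Bun_\FF(\Spd(R))$ of morphisms $\Spd(R)\to\Bun_\FF$. Its objects are families of vector bundles on the curves $X_S$, one for each $S\to\Spd(R)$, compatible with pullback.

Isocrystals give examples. Write $W=W_{\calO_E}$ for the $\calO_E$-typical Witt vectors and put
\[
  L:=W(R)[1/\pi],
\]
with its Frobenius $\varphi$. An object of $\Isoc_R$ is a finite projective $L$-module $D$ together with an isomorphism $\varphi^\ast D\cong D$. For $S$ over $\Spd(R)$ the sheaf $\calO_{Y_S}$ is an $L$-algebra,\footnote{This requires $R$ to map to $\calO_S^+$, and it is how we read the definition of $\Spd(R)$ in \cite{Ans}, which refers to \cite[Section 18.3]{SW}. We invert $\pi$ rather than $p$ to allow $E$ of characteristic $p$.} and $D\otimes_L\calO_{Y_S}$ is a $\varphi$-equivariant vector bundle on $Y_S$, i.e., a vector bundle on $X_S$. Let $\calE_R(D)$ denote the resulting family.

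\begin{theorem}[{cf.\ Theorem \ref{thm:main}}]
  \label{thm:intro}
  For every perfect $\F_q$-algebra $R$, and in particular for every algebraically closed field $R=k$ over $\F_q$, this construction defines an equivalence
  \[
    \calE_R(-)\colon \Isoc_R\xrightarrow{\ \sim\ } \Bun_\FF(\Spd(R)).
  \]
\end{theorem}

The statement is known, and the purpose of this note is to simplify its proof. The case $R=k$ is the main theorem of Ansch\"utz, \cite[Theorem 1.1]{Ans}. His proof rests on the classification of vector bundles on the curve. He uses automorphisms of a field of Mal'cev--Neumann series to see that $\Bun_\FF(\Spd(k))$ is abelian, determines the semistable objects by means of \cite[Theorem III.4.5]{FS} and \cite[Theorem 19.5]{Sch}, and then splits the Harder--Narasimhan filtration. Pappas and Rapoport pass to general $R$ using his theorem and Sen theory, cf.\ \cite[Theorem 2.3.8]{PR}.

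Closest to this note is the work of Gleason, Ivanov and Zillinger, \cite[Theorems 3.15 and 7.14]{GIZ}. They found that the Frobenius plays no role, and they deduce Theorem \ref{thm:intro} from a classicality theorem for $v$-vector bundles, cf.\ the account of their method in \cite[Section 1.3]{GIZ}. G\"uthge \cite{Gut} made the same observation independently. His integral version of the theorem builds on Kim's descent theorem \cite[Corollary 5.3]{Kim} for the cover
\[
  Z:=\Spa\big(R((t^{1/p^\infty})),R[[t^{1/p^\infty}]]\big)\to\Spd(R).
\]
The idea of forgetting the Frobenius and the choice of $Z$ both belong to these papers.

Our argument runs as follows. The space $Y_Z$ contains the circle $U=\{|[t]|=|\pi|\}$, whose functions are Laurent series over $L$ with exponents in $\Z[1/p]$. Given a compatible family $\calE$ of vector bundles on the $Y_S$, we pull a section over $U$ back to $Y_{S\times Z}$ and expand it as a Laurent series. The coefficients are global sections of $\calE$, and finitely many such sections give a map $\calO^r\to\calE$ which is surjective over $U$. Choose a splitting over $U$. Its constant term is a splitting over every $Y_S$. Thus $\calE$ is cut out by an idempotent matrix over $\End(\calO)=L$.

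These two steps imitate the classical proofs of Hilbert's Theorem 90 and of Maschke's theorem, with the constant term in place of the sum over a group. Module splittings are a familiar tool in descent, cf.\ \cite[Tag 08WE]{Stacks}, \cite[Section 6.3]{SW} and \cite{Kim}. We claim no novelty for them, nor for the calculation in Proposition \ref{prop:laurent}, which may overlap with \cite[Section 3]{GIZ}. The simplification is that nothing more is needed. The proof involves no slopes, no $v$-vector bundles, no Galois theory and no descent theorem for $Z\to\Spd(R)$, and it does not even use that this map is a cover. Besides the construction of the curve, it quotes only that vector bundles on an affinoid are finite projective modules.

Section \ref{sec:laurent} sets up the Laurent expansions, and Section \ref{sec:bundles} proves Theorem \ref{thm:intro}. In Sections \ref{sec:classifying} and \ref{sec:G} we recover the two applications given in \cite{Ans}, to classifying stacks and to $G$-bundles.

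\section{\texorpdfstring{Laurent expansions over $\Spd(R)$}{Laurent expansions over Spd(R)}}
\label{sec:laurent}

Let $R$ be a perfect $\F_q$-algebra. Perfectoid spaces, their morphisms and their products are taken over $\Spd(R)$. This section contains the one calculation on which the proof rests.

Let $S=\Spa(A,A^+)$ be affinoid perfectoid with pseudo-uniformizer $\varpi$, and give $W(A^+)$ the $(\pi,[\varpi])$-adic topology. By definition $Y_S$ is the locus $\pi[\varpi]\neq 0$ in $\Spa(W(A^+),W(A^+))$. It is the increasing union, over $n\geq 1$, of the rational subsets
\begin{equation}
  \label{eq:chart}
  V=\big\{\,|[\varpi]|^n\leq|\pi|\neq 0,\ \ |\pi|^n\leq|[\varpi]|\neq 0\,\big\}.
\end{equation}
We call such a $V$, remembered together with $S$, a \emph{chart}. A \emph{morphism of charts} $V_1\to V$ is a morphism $S_1\to S$ for which $Y_{S_1}\to Y_S$ carries $V_1$ into $V$. The definition of rational localization gives
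\[
  \calO(V)=\Lambda_V^\wedge[1/\pi],\qquad
  \Lambda_V:=W(A^+)\Big[\frac{[\varpi]^n}{\pi},\frac{\pi^n}{[\varpi]}\Big]\subseteq W(A^+)\Big[\frac{1}{\pi[\varpi]}\Big],
\]
where $(-)^\wedge$ denotes $\pi$-adic completion. We use two foundational facts.

\begin{enumerate}
\item[(A)] The structure presheaf of a chart is a sheaf. If $S_1\subseteq S$ is a rational subset, defined by inequalities $|f_j|\leq|g|$ with $f_j,g\in A^+$, then $Y_{S_1}\to Y_S$ is an open immersion whose image is defined by $|[f_j]|\leq|[g]|$. For general $S$ the space $Y_S$ is obtained by gluing. See \cite[Propositions II.1.1--II.1.3]{FS}.
\item[(B)] On an affinoid adic space $\Spa(B,B^+)$, with $B$ a sheafy complete Tate ring, taking global sections is an exact equivalence from vector bundles to finite projective $B$-modules. See \cite[Theorem 2.7.7]{KL} or \cite[Theorem 5.2.8]{SW}.
\end{enumerate}
Finite projective modules are topologized as direct summands of finite free ones, so that linear maps and pullback maps are continuous.

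Let $Z$ be as in the introduction, where $R[[t^{1/p^\infty}]]$ is the $t$-adic completion of $R[t^{1/p^\infty}]$. Put $T:=[t]$. Taking $S=Z$, $\varpi=t$ and $n=1$ in \eqref{eq:chart} we get the chart
\[
  U:=\{|T|=|\pi|\}\subseteq Y_Z.
\]
For any chart $V\subseteq Y_S$ we set
\[
  V\times U:=\pr_1^{-1}(V)\cap\pr_2^{-1}(U)\subseteq Y_{S\times Z}.
\]
On $U$, and hence on $V\times U$, we have the functions
\[
  e_i:=\pi^{-\lfloor i\rfloor}T^i,\qquad i\in\Z[1/p].
\]
Note that $e_0=1$. For a complete Tate ring $B$ we write $\widehat{\bigoplus}_i Be_i$ for the module of series $\sum_i b_ie_i$ such that each neighborhood of $0$ in $B$ contains all but finitely many $b_i$.

\begin{proposition}
  \label{prop:laurent}
  Let $V\subseteq Y_S$ be a chart. Then $S\times Z$ is a perfectoid space, $V\times U$ is affinoid, and
  \[
    \calO(U)=\widehat{\bigoplus}_i\, L\,e_i,\qquad \calO(V\times U)=\widehat{\bigoplus}_i\,\calO(V)\,e_i.
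  \]
\end{proposition}
\begin{proof}
  A morphism from an affinoid perfectoid space to $Z$ is the choice of a topologically nilpotent unit $t$. Hence $S\times Z$ is the open subspace $\bigcup_{m\geq 1}\{|\varpi|^m\leq|t|,\ |t|^m\leq|\varpi|\}$ of the perfectoid disc
  \[
    \B:=\Spa\big(A\langle t^{1/p^\infty}\rangle,A^+\langle t^{1/p^\infty}\rangle\big).
  \]
  Consider the affinoid open subset of $Y_\B$ defined by the inequalities \eqref{eq:chart} and $|T|=|\pi|$. On it we have $|[\varpi]|^n\leq|T|$ and $|T|^n\leq|[\varpi]|$. By (A) it therefore lies in $Y_{S\times Z}$, and so it equals $V\times U$.

  The maps
  \[
    W(R)[T^{1/p^\infty}]\to W(R[[t^{1/p^\infty}]]),\qquad
    W(A^+)[T^{1/p^\infty}]\to W(A^+\langle t^{1/p^\infty}\rangle)
  \]
  are isomorphisms modulo $(\pi,T)$ and modulo $(\pi,[\varpi])$ respectively. These sequences are regular on source and target, so the maps are isomorphisms modulo all powers of these ideals. Since rational localizations depend only on the completion, we may compute them from the polynomial rings. This gives
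  \[
    \calO(U)=W(R)\big[T^{1/p^\infty},\tfrac{T}{\pi},\tfrac{\pi}{T}\big]^\wedge[1/\pi],\qquad
    \calO(V\times U)=\Lambda_V\big[T^{1/p^\infty},\tfrac{T}{\pi},\tfrac{\pi}{T}\big]^\wedge[1/\pi].
  \]
  It remains to note that for any $\pi$-torsion free $\calO_E$-algebra $\Lambda$ we have
  \[
    \Lambda\big[T^{1/p^\infty},\tfrac{T}{\pi},\tfrac{\pi}{T}\big]=\bigoplus_i\Lambda e_i
    \qquad\text{inside }\Lambda[1/\pi][T^{\pm1/p^\infty}].
  \]
  Indeed, the left side contains $e_i=(T/\pi)^{\lfloor i\rfloor}T^{i-\lfloor i\rfloor}$. The right side is a ring because $e_ie_j\in\{e_{i+j},\pi e_{i+j}\}$, and it contains $T/\pi=e_1$, $\pi/T=e_{-1}$ and $T^{1/p^m}=e_{1/p^m}$ for $m\geq1$.
\end{proof}

We apply this to families of vector bundles without Frobenius.

\begin{definition}
  \label{def:BunY}
  An object $\calE$ of $\Bun_Y(\Spd(R))$ consists of a vector bundle $\calE_S$ on $Y_S$ for each perfectoid space $S$ over $\Spd(R)$, and of isomorphisms $f^\ast\calE_S\cong\calE_{S_1}$ for all $f\colon S_1\to S$, compatible with composition. Morphisms are compatible families of morphisms. We write $\calO$ for the family $(\calO_{Y_S})_S$, and $\calE(\Omega):=\calE_S(\Omega)$ for $\Omega\subseteq Y_S$ open.
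\end{definition}

To give a morphism $\calE\to\calF$ is to give $\calO(V)$-linear maps $\calE(V)\to\calF(V)$ which are natural in the chart $V$. This follows from (B) by gluing, because for affinoid $S$ every quasi-compact subset of $Y_S$ lies in a chart. In particular, a \emph{global section} of $\calE$, i.e., a morphism $s\colon\calO\to\calE$, is a family of elements $s_V\in\calE(V)$ compatible with morphisms of charts.

\begin{corollary}
  \label{cor:coefficients}
  For $\calE\in\Bun_Y(\Spd(R))$ and a chart $V$ there are $\calO(V)$-linear maps
  \[
    c_i\colon\calE(V\times U)\to\calE(V),\qquad i\in\Z[1/p],
  \]
  natural in $\calE$ and in $V$, such that for all $x\in\calE(V)$ and $y\in\calE(V\times U)$
  \[
    c_0(\pr_1^\ast x)=x,\qquad y=\sum_i e_i\cdot\pr_1^\ast c_i(y).
  \]
\end{corollary}
\begin{proof}
  For $\calE=\calO$ let $c_i$ be the coefficient of $e_i$ in Proposition \ref{prop:laurent}. It is natural in $V$, since pullback along $V_1\times U\to V\times U$ is continuous and preserves the $e_i$. In general $\calE(V\times U)=\calE(V)\otimes_{\calO(V)}\calO(V\times U)$ by (B), and we take $\id\otimes c_i$. The first formula holds because $e_0=1$, and the second is clear on pure tensors.
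\end{proof}

\section{Vector bundles and isocrystals}
\label{sec:bundles}

We keep the notation of Section \ref{sec:laurent}. Theorem \ref{thm:intro} will follow from three applications of the maps $c_i$.

\begin{lemma}
  \label{lem:functions}
  The map $L\to\End(\calO)$ is bijective.
\end{lemma}
\begin{proof}
  It is injective because $L\to\calO(U)$ is. Let $s$ be a global section of $\calO$, and write $s_U=\sum_i\lambda_ie_i$ with $\lambda_i\in L$. For every chart $V$ we have $\pr_1^\ast s_V=\pr_2^\ast s_U=\sum_i\lambda_ie_i$ on $V\times U$. Applying $c_0$ yields $s_V=\lambda_0$.
\end{proof}

\begin{lemma}
  \label{lem:generation}
  For each $\calE\in\Bun_Y(\Spd(R))$ there is a morphism $\alpha\colon\calO^r\to\calE$, for some $r\geq 0$, such that $\alpha_U\colon\calO(U)^r\to\calE(U)$ is surjective.
\end{lemma}
\begin{proof}
  Let $M\subseteq\calE(U)$ be the $\calO(U)$-submodule generated by the values $s_U$ of all global sections $s$ of $\calE$. As $\calE(U)$ is finitely generated, it is enough to prove $M=\calE(U)$.

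  Let $m\in\calE(U)$. For each $i$ the elements
  \[
    s_{i,V}:=c_i(\pr_2^\ast m)\in\calE(V)
  \]
  are natural in $V$, so they form a global section $s_i$. For $V=U$, Corollary \ref{cor:coefficients} says that $\pr_2^\ast m=\sum_ie_i\cdot\pr_1^\ast s_{i,U}$ on $U\times U$. The diagonal of $Z$ induces a common section $U\to U\times U$ of both projections. Pulling back along it, we get
  \[
    m=\sum_ie_i\,s_{i,U}.
  \]
  Hence $M$ is dense in $\calE(U)$.

  Since $\calE(U)$ is finite projective, there are $m_1,\dots,m_d\in\calE(U)$ and linear forms $\ell_1,\dots,\ell_d$ with $m=\sum_b\ell_b(m)m_b$ for all $m$. Choose $m_a'\in M$ so close to $m_a$ that all $N_{ab}:=\ell_b(m_a-m_a')$ lie in $\pi\Lambda_U^\wedge$. Then $m_a'=\sum_b(\delta_{ab}-N_{ab})m_b$, and the matrix $1-N$ is invertible by the geometric series. Thus all $m_b$ lie in $M$.
\end{proof}

\begin{lemma}
  \label{lem:splitting}
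  Any $\alpha\colon\calO^r\to\calE$ as in Lemma \ref{lem:generation} has a right inverse $\beta\colon\calE\to\calO^r$ in $\Bun_Y(\Spd(R))$.
\end{lemma}
\begin{proof}
  As $\calE(U)$ is projective, $\alpha$ has a right inverse $\sigma$ over $U$. For each chart $V$, the pullback $\sigma':=\pr_2^\ast\sigma$ is then a right inverse of $\alpha$ over $V\times U$. Let $\beta_V$ be the composite
  \[
    \calE(V)\xrightarrow{\ \pr_1^\ast\ }\calE(V\times U)\xrightarrow{\ \sigma'\ }\calO(V\times U)^r\xrightarrow{\ c_0\ }\calO(V)^r.
  \]
  All three maps are $\calO(V)$-linear and natural in $V$, so the $\beta_V$ define a morphism $\beta$. By Corollary \ref{cor:coefficients}, $c_0$ commutes with $\alpha$, and for $x\in\calE(V)$ we obtain
  \[
    \alpha(\beta(x))=c_0\big(\alpha(\sigma'(\pr_1^\ast x))\big)=c_0(\pr_1^\ast x)=x.\qedhere
  \]
\end{proof}

\begin{theorem}
  \label{thm:main}
  For every perfect $\F_q$-algebra $R$, the following functors are equivalences:
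  \begin{enumerate}
  \item $D\mapsto D\otimes_L\calO$, from finite projective $L$-modules to $\Bun_Y(\Spd(R))$;
  \item $\calE_R(-)\colon\Isoc_R\to\Bun_\FF(\Spd(R))$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) By Lemma \ref{lem:functions} the functor is fully faithful on finite free modules, and hence on their direct summands. Given $\calE$, choose $\alpha$ and $\beta$ as in Lemmas \ref{lem:generation} and \ref{lem:splitting}. Then $\beta\alpha$ is an idempotent in $\End(\calO^r)=M_r(L)$. If $D\subseteq L^r$ is its image, then $\alpha$ restricts to an isomorphism $D\otimes_L\calO\cong\calE$.

  (2) The Frobenius automorphisms of the $Y_S$ commute with all maps $Y_{S_1}\to Y_S$ induced by morphisms $S_1\to S$. So $(\varphi^\ast\calE)_S:=\varphi^\ast\calE_S$ defines an endofunctor of $\Bun_Y(\Spd(R))$. Because $X_S=Y_S/\varphi^\Z$, the category $\Bun_\FF(\Spd(R))$ is that of objects $\calE\in\Bun_Y(\Spd(R))$ equipped with an isomorphism $\varphi^\ast\calE\cong\calE$. The maps $L\to\calO(Y_S)$ are $\varphi$-equivariant, so $\varphi^\ast(D\otimes_L\calO)=(\varphi^\ast D)\otimes_L\calO$, naturally in $D$. Hence (1) identifies $\Bun_\FF(\Spd(R))$ with the category of finite projective $L$-modules $D$ equipped with an isomorphism $\varphi^\ast D\cong D$. By construction this identification is $\calE_R(-)$.
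\end{proof}

\section{Vector bundles over classifying stacks}
\label{sec:classifying}

Let $H$ be a locally profinite group and $k$ an algebraically closed field over $\F_q$. Write $\Isoc_{[\Spec(k)/\underline{H}]}$ for the category of isocrystals with a descent datum for the groupoid $\underline{H}\times\Spec(k)\rightrightarrows\Spec(k)$. Since Theorem \ref{thm:main} holds for all perfect rings, \cite[Theorem 4.2]{Ans} is a formal consequence of it.

\begin{theorem}
  The functors $\calE_R(-)$ induce an equivalence $\Isoc_{[\Spec(k)/\underline{H}]}\cong\Bun_\FF([\Spd(k)/\underline{H}])$.
\end{theorem}
\begin{proof}
  As $\Bun_\FF$ is a $v$-stack, cf.\ \cite[Proposition II.2.1]{FS}, the right side is the category of descent data for $\underline{H}\times\Spd(k)\rightrightarrows\Spd(k)$. So it suffices to identify isocrystals on $\underline{H}^n\times\Spec(k)$ with objects of $\Bun_\FF(\underline{H}^n\times\Spd(k))$, compatibly with the simplicial maps.

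  For a profinite set $K$ let $C(K,k)$ be the perfect ring of locally constant functions $K\to k$. Then
  \[
    \underline{K}\times\Spec(k)=\Spec(C(K,k)),\qquad \underline{K}\times\Spd(k)=\Spd(C(K,k)),
  \]
  as one sees by passing to the limit from finite $K$. Theorem \ref{thm:main} thus gives the identification over $K$, naturally in $K$. Now take the limit over the compact open subsets $K\subseteq H^n$.
\end{proof}

\section{\texorpdfstring{$G$-bundles and $G$-isocrystals}{G-bundles and G-isocrystals}}
\label{sec:G}

Finally, consider a connected reductive group $G$ over $E$. As in \cite[Section III.1]{FS}, $\Bun_G(S)$ is the groupoid of exact $E$-linear tensor functors $\Rep_E(G)\to\Bun_\FF(S)$. Such functors with target $\Isoc_R$ are called $G$-isocrystals over $R$. The case $R=k$ of the next statement is \cite[Theorem 5.3]{Ans}.

\begin{theorem}
  For a perfect $\F_q$-algebra $R$, composition with $\calE_R(-)$ is an equivalence from $G$-isocrystals over $R$ to $\Bun_G(\Spd(R))$. If $R=k$ is an algebraically closed field, both groupoids are equivalent to the quotient groupoid of $G(L)$ by $\varphi$-conjugation.
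\end{theorem}
\begin{proof}
  Call a short sequence in $\Bun_\FF(\Spd(R))$ exact if it is exact on every $X_S$. By definition, an object of $\Bun_G(\Spd(R))$ is then an exact $E$-linear tensor functor $\Rep_E(G)\to\Bun_\FF(\Spd(R))$. The equivalence $\calE_R(-)$ is an $E$-linear tensor functor, so we only have to see that it preserves and reflects exactness. It preserves exactness because short exact sequences of projective $L$-modules split. Conversely, if $\calE_R(D^\bullet)$ is exact, then $D^\bullet\otimes_L\calO(U)$ is exact by (B). By Proposition \ref{prop:laurent} this complex of $L$-modules contains $D^\bullet$ as a direct summand, so $D^\bullet$ is exact.

  For $R=k$, a $G$-isocrystal is a $G$-torsor over the field $L$ together with an isomorphism to its Frobenius pullback. Every $G$-torsor over $L$ is trivial by the theorem of Steinberg and Borel--Springer, cf.\ \cite[Section III.2.3]{Serre}. After trivializing, the isomorphism is an element $b\in G(L)$, and the morphisms from $b$ to $b'$ are the $g\in G(L)$ with $gb\varphi(g)^{-1}=b'$.
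\end{proof}

\end{document}
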